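\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dt}{\,\frac{dt}{t}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

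\begin{document}

\title{\bf\Large Hilbert Transforms and Maximal Functions along Plane Curves with Lipschitz Coefficients: Flat Curves and Vanishing Cinematic Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Hilbert transform and the maximal function along the variable curves $(t,U(x_1,x_2)\gamma(t))$, where $U$ is measurable in $x_1$ and Lipschitz in $x_2$, and $\gamma$ is convex or concave. Under a growth condition on $\gamma/\gamma'$, the maximal function is bounded on $L^p(\R^2)$, $1<p\le\infty$, if $\gamma'$ satisfies the classical doubling condition, and the maximally truncated Hilbert transform is bounded for $1<p<\infty$ if $\gamma|\gamma''|\gs(\gamma')^2$. Neither cinematic curvature nor higher smoothness is required, and $\gamma$ may vanish to infinite order. Counterexamples show that the growth condition cannot be dropped for either operator, and that the curvature condition cannot be replaced by doubling for the Hilbert transform. In particular, the constant coefficient theorem for convex curves does not extend to Lipschitz coefficients.
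\end{abstract}

\section{Introduction}

This article concerns the $L^p(\R^2)$ theory of the operators
\begin{align*}
M^{\varepsilon_0}_{U,\gamma}f(x)&:=\sup_{0<\varepsilon<\varepsilon_0}\frac1{2\varepsilon}\int_{-\varepsilon}^{\varepsilon}|f(x_1-t,x_2-U(x)\gamma(t))|\,dt,\\
H^{\varepsilon_0}_{U,\gamma}f(x)&:=\mathrm{p.\,v.}\int_{-\varepsilon_0}^{\varepsilon_0}f(x_1-t,x_2-U(x)\gamma(t))\dt .
\end{align*}
For $\gamma(t)=t$, $U$ Lipschitz and $\varepsilon_0$ small, their boundedness is the subject of the conjectures of Zygmund and Stein; see \cite{LL}. The recent preprint \cite{OA} gives an $L^2$ bound for the Hilbert transform along Lipschitz fields, while Zygmund's conjecture remains open as far as we know. We shall deal with curves that bend. For constant $U$ the basic result is the following.

\begin{theorem}[\cite{CCCD}]\label{t:const}
Let $\gamma$ be even or odd and convex on $[0,\infty)$, with $\gamma(0)=\gamma'(0)=0$ and $\gamma'(Ct)\ge2\gamma'(t)$ for some $C$ and all $t>0$. Then $M^\infty_{1,\gamma}$ and $H^\infty_{1,\gamma}$ are bounded on $L^p(\R^2)$ for $1<p<\infty$.
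\end{theorem}

For even convex curves the doubling condition is also necessary for the Hilbert transform \cite{NVWW}. For Lipschitz $U$, the homogeneous curves $|t|^\alpha$ and $\mathrm{sgn}(t)|t|^\alpha$, $\alpha\ne1$, were treated by Guo, Hickman, Lie and Roos \cite{GHLR} and by Di Plinio, Guo, Thiele and Zorin-Kranich \cite{DGTZ}. The most general result known to us is this.

\begin{theorem}[\cite{LSY,LY}]\label{t:old}
Let $\gamma$ be even or odd, $\gamma(0)=0$, and let $\gamma$ be smooth and increasing on $(0,1]$, with
\begin{enumerate}
\item[\rm(a)] $|(\gamma'/\gamma'')'|\gs1$;
\item[\rm(b)] $|t^j\gamma^{(j)}(t)|\gs\gamma(t)$ for $j=1,2$;
\item[\rm(c)] $|t^j\gamma^{(j)}(t)|\ls\gamma(t)$ for $1\le j\le N$, where $N$ is large.
\end{enumerate}
If $\|U\|_{\rm Lip}$ is small, then $M^1_{U,\gamma}$ and $H^1_{U,\gamma}$ are bounded on $L^p(\R^2)$ for $1<p<\infty$.
\end{theorem}

Liu, Song and Yu \cite[Theorems A and B]{LSY} proved the maximal estimate, and the estimate for the Hilbert transform on a single frequency annulus. Liu and Yu \cite{LY} removed the frequency restriction. Condition (a) is the cinematic curvature condition needed for local smoothing, and (c) rules out flat curves. Comparing the two theorems, one is led to ask: {\it does Theorem \ref{t:const} hold for Lipschitz coefficients, and if not, which parts of {\rm(a)--(c)} are really needed?}

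We show that the first question has a negative answer for both operators, and that nevertheless most of (a)--(c) can be discarded.

\medskip\noindent{\bf Hypotheses on curves.} Throughout, $\gamma$ is continuous on $[-\varepsilon_0,\varepsilon_0]$, even or odd, $\gamma(0)=0$, and $\gamma$ is convex or concave on $[0,\varepsilon_0]$ with left derivative $0<\gamma'<\infty$. Put $h:=\gamma/\gamma'$. Given $C_0\ge2$ and $\sigma>0$, we consider the following conditions on all $0<t<t'\le\varepsilon_0$:
\begin{enumerate}
\item[\bf(H1)] $h(t')\le C_0t'$ and $h(t)\le C_0(t/t')^\sigma h(t')$;
\item[\bf(H2)] $|\log\gamma'(t')-\log\gamma'(t)|\ge\log2$ whenever $t'\ge C_0t$;
\item[\bf(H3)] $|\log\gamma'(t')-\log\gamma'(t)|\ge C_0^{-1}\log(\gamma(t')/\gamma(t))$.
\end{enumerate}

\begin{remark}
For convex curves the first half of (H1) is automatic and (H2) is the condition of Theorem \ref{t:const}. For $C^2$ curves, (H3) means $\gamma|\gamma''|\ge C_0^{-1}(\gamma')^2$. The first half of (H1) and (H3) imply (H2), with a larger constant. Condition (b), together with the case $j=1$ of (c), gives $h\approx t$ and hence (H1)--(H3).
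\end{remark}

\begin{example}
The following curves are not covered by Theorem \ref{t:old}.
\begin{enumerate}
\item[(1)] The flat curves $e^{-1/t^\alpha}$ ($\alpha>0$), $e^{-e^{1/t}}$ and $e^{-(\log t)^2}$ satisfy (H1)--(H3) for small $\varepsilon_0$.
\item[(2)] If $\log\gamma'$ is the piecewise linear function agreeing with $\log t$ on $2^{\Z}$, then (H1)--(H3) hold, although $(\gamma'/\gamma'')'=0$ almost everywhere.
\item[(3)] Every convex curve with $\gamma'(t)\approx t$, for instance a polygon, satisfies (H1) and (H2).
\end{enumerate}
\end{example}

In our two positive results $U:\R^2\to\R$ is a Borel function with
\begin{equation}\label{lip}
|U(x_1,x_2)-U(x_1,x_2')|\le\frac{|x_2-x_2'|}{2\gamma(\varepsilon_0)} .
\end{equation}
No regularity in $x_1$ and no bound on the size of $U$ are assumed.

\begin{thmA}
Assume \eqref{lip}, {\rm(H1)} and {\rm(H2)}. Then, for $1<p\le\infty$,
$$\|M^{\varepsilon_0}_{U,\gamma}f\|_{L^p(\R^2)}\le C(p,C_0,\sigma)\|f\|_{L^p(\R^2)}.$$
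\end{thmA}

\begin{thmB}
Assume \eqref{lip}, {\rm(H1)} and {\rm(H3)}. Then, for $1<p<\infty$,
$$\bigg\|\sup_{0<\varepsilon<\varepsilon_0}\Big|\int_{\varepsilon<|t|\le\varepsilon_0}f(x_1-t,x_2-U(x)\gamma(t))\dt\Big|\bigg\|_{L^p(\R^2)}\le C(p,C_0,\sigma)\|f\|_{L^p(\R^2)}.$$
In particular, $H^{\varepsilon_0}_{U,\gamma}f$ exists almost everywhere and $H^{\varepsilon_0}_{U,\gamma}$ is bounded on $L^p(\R^2)$.
\end{thmB}

Taking $U=U(x_1)$ bounded and $f=g(x_1)e^{\ii x_2}\one_{\{|x_2|<R\}}$, and letting $R\to\infty$, we obtain a Carleson type estimate.

\begin{corollary}
Under {\rm(H1)} and {\rm(H3)}, the operator $g\mapsto\sup_{\lambda\in\R}\big|\mathrm{p.\,v.}\int_{-\varepsilon_0}^{\varepsilon_0}g(\cdot-t)e^{\ii\lambda\gamma(t)}\,dt/t\big|$ is bounded on $L^p(\R)$ for $1<p<\infty$.
\end{corollary}

The third result shows that the hypotheses added to those of Theorem \ref{t:const} cannot be omitted.

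\begin{thmC}
In both statements below, $U$ is a smooth Lipschitz function of $x_1$ alone, and the conclusion holds for all $0<\varepsilon_0\le1$ and $1<p<\infty$.
\begin{enumerate}
\item[\rm(i)] Let $h_0$ be smooth and nondecreasing on $(0,1]$, with $0<h_0(t)\le t$ and $h_0'$ bounded. Suppose that {\rm(H1)} fails for $h_0$, whatever the constants. Then there are a convex curve $\gamma$ (even or odd, as we please), with $h\approx h_0$ and $\gamma\gamma''\approx(\gamma')^2$, and a function $U$, such that neither $M^{\varepsilon_0}_{U,\gamma}$ nor $H^{\varepsilon_0}_{U,\gamma}$ is bounded on $L^p(\R^2)$. This curve satisfies {\rm(H2)} and {\rm(H3)}.
\item[\rm(ii)] There are an even convex curve $\gamma$ with $\gamma'(t)\approx t$, and a function $U$, such that $H^{\varepsilon_0}_{U,\gamma}$ is not bounded on $L^p(\R^2)$. This curve satisfies {\rm(H1)} and {\rm(H2)}.
\end{enumerate}
\end{thmC}

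Thus (H1) is sharp as a condition on the order of magnitude of $h$. We do not claim that our hypotheses are necessary for each individual curve. Note also that (H2) excludes the line, so that Zygmund's conjecture is not addressed, and that we do not improve the results of \cite{LSY} for coefficients that are merely measurable in $x_2$.

\begin{remark}
The proofs of Theorem \ref{t:old} rest on a power gain in the frequency at each single scale. No such gain is available here. If $\gamma(t)=e^t$ on an arc and $U=e^{-x_1}$, then $U(x_1)\gamma(x_1-y_1)$ does not depend on $x_1$, and the average over this arc does not smooth in $x_2$. Instead we compare different scales. By (H1), arcs of very different scales bend at different rates, which leads to the square function estimate of Section \ref{s:key}. For the same reason $U$ can resonate with $\gamma$ only in a short window of scales, which we locate by a stopping time in Section \ref{s:B}.

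Several tools are borrowed. The use of sectors and the bootstrapping in $p$ come from \cite{NSW,CCCD}, and the use of shifted maximal functions from \cite{GHLR}. Lemma \ref{l:diag} is an elementary substitute for the diagonalization theorem of \cite{DGTZ}. The stopping time is inspired by the density decompositions of \cite{F,LL}, and the proof of Proposition \ref{p:key} adapts a familiar proof of the Carleson embedding theorem. The example in Theorem C(ii) is modelled on the unbounded maximal multiplier of \cite{CGHS}.
\end{remark}

Flat variable curves have been studied before under other assumptions on the coefficient. Carbery, Wainger and Wright \cite{CWW} treated $U=x_1$. Bennett \cite{Be} and Li and Yu \cite{LiYu} obtained $L^2$ bounds for polynomials in $x_1$. Seeger and Wainger \cite{SW} extended Theorem \ref{t:const} to curves that depend smoothly on $x$, under invariant convexity and doubling hypotheses. Kim and Oh \cite{KO} bounded the maximal function for measurable $U(x_1)\in[1,2]$ under a doubling condition on $\gamma'$. Theorem C(i) shows that, under (H2) alone, such a restriction on the size of $U$ cannot be removed. For measurable $U(x_1)$ and non-flat curves, see \cite{GHLR,YL,Lie}.

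Section \ref{s:key} contains the key estimate. Theorems A, B and C are proved in Sections \ref{s:A}, \ref{s:B} and \ref{s:C}, respectively.

In Sections \ref{s:key}--\ref{s:B}, the constants $c,C$ and those implicit in $\ls$, $\approx$ and $O(\cdot)$ depend only on $C_0$, $\sigma$ and the Lebesgue exponents. We write $M$ for the Hardy--Littlewood maximal operator on $\R$, and $M_1,M_2$ for its action in the first and second variable. The concentric dilate of an interval $S$ by the factor $\lambda$ is $\lambda S$.

\section{A key square function estimate}\label{s:key}

We assume (H1) and (H2) until the end of Section \ref{s:B}. By scaling, let $\varepsilon_0=\gamma(1)=1$, so that $U(x_1,\cdot)$ has Lipschitz constant at most $1/2$. On $\{U=0\}$ our operators are the classical ones in the first variable, and $\{U<0\}$ is handled by a reflection. So we replace $U$ by $\max\{U,0\}$. The operators along curves are from now on evaluated only where $U(x)>0$, and are set equal to zero elsewhere. Write $\cM:=M^1_{U,\gamma}$ and
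$$\Gamma_tx:=(x_1-t,x_2-U(x)\gamma(t)),\qquad |t|\le1.$$
Each $\Gamma_t$ is a bijection of $\R^2$, and
\begin{equation}\label{jac}
\int g(\Gamma_tx)\,dx\le2\int g(y)\,dy\qquad(g\ge0).
\end{equation}
Hence each single average or truncation is bounded on $L^p$, and it suffices to prove Theorems A and B for Schwartz functions.

For integers $i,j\le0$ let
$$t_i:=\gamma^{-1}(2^i),\qquad I_i:=(t_{i-1},t_i],\qquad h_i:=|I_i|,\qquad\theta_i:=\int_{I_i}\dt,$$
$$\cB_j:=\{i:2^{j-1}<t_i\le2^j\},\qquad J_j:=\bigcup_{i\in\cB_j}I_i.$$
We call the $\cB_j$ {\it blocks}.

\begin{lemma}\label{l:curve}
\begin{enumerate}
\item[\rm(i)] We have $t_{i-1}\approx t_i$ and $\theta_i\approx h_i/t_i$. On $\overline{I_i}$, $h\approx h_i$ and $\gamma'\approx2^i/h_i$. Moreover $J_j\subset[c2^j,2^j]$, and $\gamma(t)+t\gamma'(t)\ls t^{1/C_0}$ for $t\le1/2$.
\item[\rm(ii)] For $\lambda>0$ and $R\ge2$, the set $\{i:\lambda\le h_i\le R\lambda\}$ meets $O(\log R)$ blocks.
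\item[\rm(iii)] $|\log\gamma'(t')-\log\gamma'(t)|\ls1+(t'-t)/h(t)$ for $t<t'$.
\item[\rm(iv)] There is a constant $K$ such that, if $0<K\tau\le\tau'\le z/K$ and $z+\tau'\le1$, then
$$\Big|\log\frac{\gamma'(\tau')}{\gamma'(\tau)}-\log\frac{\gamma'(z+\tau')}{\gamma'(z+\tau)}\Big|>5.$$
\end{enumerate}
\end{lemma}

\begin{proof}
We use $\log(\gamma(t')/\gamma(t))=\int_t^{t'}ds/h(s)$. Since $h\le C_0t$, this gives $\theta_i\le C_0\log2$ and $\gamma(t)\le t^{1/C_0}$. Also $t\gamma'(t)\le\gamma(2t)$. In the convex case $1\le\gamma'(t_i)/\gamma'(t_{i-1})=2h(t_{i-1})/h(t_i)\le2C_0$. In the concave case $t\le h(t)\le C_0t$, so $\gamma'\approx\gamma/t$. In both cases $\gamma'$ is constant on $\overline{I_i}$ up to a bounded factor, and (i) follows. Part (ii) follows from (i) and (H1). For (iii), note that $[t,t']$ meets $O(1+(t'-t)/h(t))$ of the intervals $I_i$.

For (iv), put $N:=\tau'/h(\tau')$. In the concave case $N\le1$. In the convex case $\int_{3\tau'/4}^{\tau'}ds/h\ge N/4C_0$, so
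$$\gamma'(\tau'/2)\le4\gamma(3\tau'/4)/\tau'\le4e^{-N/4C_0}\gamma'(\tau').$$
Combining this with (H2), we find in both cases that the first logarithm in (iv) has modulus at least $c(N+\log K)-C$. By (iii) and (H1), the second is $O(1+K^{-\sigma}N)$. Take $K$ large.
\end{proof}

Fix $0<\rho\le1$. We record the slope of the curve through $x$ at time $t$, to relative precision $\rho$, by the integer
$$n(x,t):=\lfloor\rho^{-1}\log U(x)\rfloor+\lfloor\rho^{-1}\log\gamma'(t)\rfloor .$$
Thus
\begin{equation}\label{slope}
0\le\log(U(x)\gamma'(t))-\rho\,n(x,t)<2\rho .
\end{equation}
For a measurable set $\cG\subset\{U>0\}\times(0,1]$ and a function $a\ge0$ on $\R^2\times\Z$, define
\begin{align*}
\cT_ja(x)&:=\int_{J_j}\one_{\cG}(x,t)\,a(\Gamma_tx,n(x,t))\dt,\\
w_j(y,n)&:=\int_{J_j}\one\big[(\Gamma_t^{-1}y,t)\in\cG,\ n(\Gamma_t^{-1}y,t)=n\big]\dt .
\end{align*}
Then $\cT_j1\ls1$ and $w_j\ls1$, and \eqref{jac} gives
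\begin{equation}\label{adj}
\int\cT_ja\,dx\le2\sum_n\int a(y,n)w_j(y,n)\,dy .
\end{equation}

\begin{proposition}\label{p:key}
\begin{enumerate}
\item[\rm(i)] For $1<p<\infty$, we have $\sum_j\|\cT_ja\|_p^p\ls\sum_n\|a(\cdot,n)\|_p^p$.
\item[\rm(ii)] If {\rm(H3)} holds and $w_j\ls\rho^{1/2}$ uniformly in $j$, then $\sum_j\|\cT_ja\|_2^2\ls\rho^{1/10}\sum_n\|a(\cdot,n)\|_2^2$.
\end{enumerate}
\end{proposition}

By monotone convergence we may suppose that only finitely many $w_j$ are nonzero. Set $W_j:=\sum_{j'\le j}w_{j'}$. These functions need not be uniformly bounded, but their moments along the curves are.

\begin{lemma}\label{l:mom}
We have $\cT_j(W_j^q)\ls1$ for each $0<q<\infty$. Under the assumptions of Proposition \ref{p:key}{\rm(ii)}, we also have $\cT_jW_j\ls\rho^{1/2}\log(2/\rho)$.
\end{lemma}

\begin{proof}
Fix $j$, a point $x'$, and an integer $d\ge d_0$, where $d_0$ is a large constant. If $t'\in J_j$ and $t\le2^{j-d}$, then $z:=t'-t$ lies in $Z:=[c2^j,2^j]$ and $t\le z/K$. For $z\in Z$ let $\Omega_z$ be the set of $t\in(0,2^{j-d}]$ such that $z+t\in J_j$ and the point
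$$x^t:=\Gamma_t^{-1}\Gamma_{z+t}x'$$
satisfies $U(x^t)>0$ and $n(x^t,t)=n(x',z+t)$. Put $V(t'):=W_{j-d}(\Gamma_{t'}x',n(x',t'))$. By Fubini's theorem, for $g\ge0$,
\begin{equation}\label{fub}
\int_{J_j}Vg\,dt'\le\int_Z\int_{\Omega_z}g(z+t)\dt\,dz .
\end{equation}

Let $\tau<\tau'$ belong to $\Omega_z$, and put $u:=U(x^\tau)$, $u':=U(x^{\tau'})$. The point $x^t$ has first coordinate $x_1'-z$, which is independent of $t$. Its second coordinate is $x_2'-U(x')\gamma(z+t)+U(x^t)\gamma(t)$. The Lipschitz condition therefore gives
$$|u-u'|\le U(x')\big(\gamma(z+\tau')-\gamma(z+\tau)\big)+\gamma(\tau')\max\{u,u'\}.$$
The first term is $\ls\tau'U(x')\gamma'(z+\tau')$; in the concave case we use $\gamma'\approx\gamma/t$. By \eqref{slope} it is thus $\ls u'\tau'\gamma'(\tau')$. Hence $|\log(u/u')|\ls2^{-d/C_0}$ by Lemma \ref{l:curve}(i). Using \eqref{slope} again,
\begin{equation}\label{trans}
\Big|\log\frac{\gamma'(\tau')}{\gamma'(\tau)}-\log\frac{\gamma'(z+\tau')}{\gamma'(z+\tau)}\Big|\le4\rho+C2^{-d/C_0}\le5 .
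\end{equation}
Lemma \ref{l:curve}(iv) now yields $\tau'<K\tau$. So $\Omega_z$ lies in an interval of the form $[\lambda/K,\lambda]$, and the inner integral in \eqref{fub} is $O(Mg(z))$. By duality, $\int_{J_j}V^q\ls2^j$ for $1<q<\infty$. Taking $d=d_0$ and noting that $W_j\le W_{j-d_0}+C$, we get the first claim for $q>1$, and then for all $q>0$ by H\"older's inequality.

For the second claim let $h_*:=h(\min Z)$. By (H1) we can choose $d\approx\log(2/\rho)$, $d\ge d_0$, so that $2^{-d/C_0}\le\rho$ and $h(t)\le\rho^2h_*$ for $t\le2^{j-d}$. The variation measure $\mu$ of $\log\gamma'$ on $Z$ has mass $O(2^j/h_*)$ by Lemma \ref{l:curve}(iii). By the weak type $(1,1)$ inequality, for all $z\in Z$ outside a set of measure $O(\rho2^j)$ we have $\mu([z,z+t])\le t/(\rho h_*)$ for every $t>0$. For such $z$ and $\tau<\tau'$ in $\Omega_z$, (H1), (H3) and \eqref{trans} give
$$\frac{\tau'-\tau}{h(\tau')}\ls\Big|\log\frac{\gamma'(\tau')}{\gamma'(\tau)}\Big|\ls\rho+\frac{\tau'}{\rho h_*}\ls\frac{\rho\tau'}{h(\tau')} .$$
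Thus $\int_{\Omega_z}dt/t\ls\rho$. For the remaining $z$ this integral is at most $\log K$. By \eqref{fub} with $g=1$, $\cT_jW_{j-d}(x')\ls\rho$. Finally, $W_j-W_{j-d}\ls d\rho^{1/2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:key}]
For $\epsilon>0$, H\"older's inequality gives
$$(\cT_ja)^p\le\cT_j\big(a^p(\epsilon+W_j)^{-2}\big)\,\Big[\cT_j\big((\epsilon+W_j)^{2/(p-1)}\big)\Big]^{p-1}.$$
Since $\sum_jw_j(\epsilon+W_j)^{-2}\le\int_0^\infty(\epsilon+v)^{-2}\,dv=1/\epsilon$, it follows from \eqref{adj} that
$$\sum_j\|\cT_ja\|_p^p\le\frac2\epsilon\,\sup_j\big\|\cT_j\big((\epsilon+W_j)^{2/(p-1)}\big)\big\|_\infty^{p-1}\sum_n\|a(\cdot,n)\|_p^p .$$
For (i) take $\epsilon=1$ and use Lemma \ref{l:mom}. For (ii) take $p=2$ and $\epsilon=\rho^{1/10}$, and note that
$\cT_j(W_j^2)\le(\cT_jW_j)^{1/2}(\cT_j(W_j^3))^{1/2}\ls\rho^{1/5}=\epsilon^2$.
\end{proof}

\section{Proof of Theorem A}\label{s:A}

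The first two subsections will also be used for Theorem B.

\subsection{Decompositions and two lemmas on the line}

If $U(x)>0$, let $m(x)$ be the largest integer $m$ such that $U(x_1,\cdot)\ge2^{m+2}$ on the dyadic interval of length $2^m$ containing $x_2$. Then $m(x_1,\cdot)$ is constant on that interval, and
$$4\cdot2^{m(x)}\le U(x)\le9\cdot2^{m(x)}.$$
For an integer $b\ge0$, let $\cS_b(x_1)$ be the partition of $\{x_2:U(x)>0\}$ into the dyadic intervals of length $2^{m(x)-b}$. Write $m_S$ for the value of $m$ on $S\in\cS_b(x_1)$. On $\{x_1\}\times5S$ we have
\begin{equation}\label{whit}
3\cdot2^{m_S}\le U\le10\cdot2^{m_S},\qquad|m-m_S|\le1,\qquad\operatorname{osc}\log U\le2^{-b}.
\end{equation}
In particular the intervals $5S$, $S\in\cS_b(x_1)$, have bounded overlap.

Let $\varphi$ be smooth and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. With $(\xi,\eta)$ dual to $(x_1,x_2)$, let $\Pi_k$ have multiplier $\varphi(2^{-k}\eta)$. Put $P_k:=\Pi_k-\Pi_{k-1}$ and $\tilde P_k:=\Pi_{k+1}-\Pi_{k-2}$, so that $\tilde P_kP_k=P_k$. We shall often use the elementary bound
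\begin{equation}\label{peetre}
|\Psi_k*g(v)|\ls(1+2^k|v-z|)^{1/q}\,(M|g|^q(z))^{1/q},\qquad v,z\in\R,\quad q\ge1,
\end{equation}
where $\Psi$ is a Schwartz function and $\Psi_k:=2^k\Psi(2^k\cdot)$.

The first lemma is a variant of the shifted maximal inequality used in \cite{GHLR}.

\begin{lemma}\label{l:shift}
Let $R\ge2$, and for $\nu\in\Z$ let $\mu_\nu$ be a positive measure of mass at most $1$ on $[-R2^\nu,R2^\nu]$. Set $\mathcal NF:=\sup_\nu\mu_\nu*(2^{-\nu}\one_{[-2^\nu,2^\nu]})*|F|$. For $1<p,r<\infty$,
$$\Big\|\Big(\sum_k(\mathcal NF_k)^r\Big)^{1/r}\Big\|_{L^p(\R)}\ls\log R\ \Big\|\Big(\sum_k|F_k|^r\Big)^{1/r}\Big\|_{L^p(\R)} .$$
\end{lemma}

\begin{proof}
We may take finitely many $\nu$ and $\varphi\ge0$, and replace the kernels by $K_\nu:=\mu_\nu*2^{-\nu}\varphi(2^{-\nu}\cdot)$. The integral $\int_{|v|>2|z|}|K_\nu(v-z)-K_\nu(v)|\,dv$ is $O(\min\{1,2^{-\nu}|z|\})$, and it vanishes if $|z|>2R2^\nu$. So the sum of these integrals over $\nu$ is $O(\log R)$. The operator $F\mapsto(K_\nu*F)_\nu$ maps $L^\infty$ to $L^\infty(\ell^\infty)$ with norm $O(1)$. By vector-valued Calder\'on--Zygmund theory \cite{RRT}, its $\ell^r$-valued extension is bounded on $L^p$, with norm controlled by the sum of this $L^\infty$ norm and the H\"ormander constant.
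\end{proof}

\begin{lemma}\label{l:diag}
Let $S$ be an interval and let $u$ be $1$-Lipschitz on $3S$. For $k$ in a set of integers bounded below, let $G_k(v,\lambda)$ satisfy $\tilde P_kG_k(\cdot,\lambda)=G_k(\cdot,\lambda)$ and
$$|S|^{-1}|G_k(v,\lambda)|+|\partial_\lambda G_k(v,\lambda)|\le2^k\beta_k(z)(1+2^k|v-z|)$$
for all $z\in S$, $v\in\R$ and $\lambda\in u(3S)$. Put $g_k(v):=G_k(v,u(v))$. Then, for $1<p<\infty$,
$$\Big\|\sup_{k_0}\Big|\sum_{k\le k_0}g_k\Big|\Big\|_{L^p(S)}\ls\Big\|\Big(\sum_k|g_k|^2\Big)^{1/2}\Big\|_{L^p(3S)}+\Big\|\sum_k\beta_k\Big\|_{L^p(S)} .$$
\end{lemma}

\begin{proof}
Let $\Psi_k$ be the kernel of $\tilde P_k$ and put $f_k:=\one_{3S}g_k$. For $z\in S$, the difference $g_k(z)-\tilde P_kf_k(z)$ equals
$$\int_{3S}\Psi_k(z-v)\big[G_k(v,u(z))-G_k(v,u(v))\big]dv+\int_{\R\setminus3S}\Psi_k(z-v)G_k(v,u(z))\,dv .$$
In the second integral $|S|\le|z-v|$. Hence both integrands are at most $|\Psi_k(z-v)|\,2^k|z-v|(1+2^k|z-v|)\beta_k(z)$, and the difference is $O(\beta_k(z))$. Moreover,
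$$\Big|\sum_{k\le k_0}\tilde P_kf_k\Big|\ls M\Big(\sum_k\tilde P_kf_k\Big)+\sup_kMf_k,$$
as one sees by applying $\Pi_{k_0}$ to the full sum. The Littlewood--Paley and Fefferman--Stein inequalities finish the proof.
\end{proof}

\subsection{Estimates at a fixed level of oscillation}

Define $A_ig(x):=\int_{I_i}g(\Gamma_tx)\,dt/t$ and
$$T_{i,l}f(x):=A_iP_{l-m(x)-i}f(x),\qquad T_{i,>l}f(x):=A_i(1-\Pi_{l-m(x)-i})f(x)=\sum_{l'>l}T_{i,l'}f(x).$$
With $k=l-m(x)-i$ we have $2^kU(x)\gamma(t)\approx2^l$ on $I_i$, so $l$ measures the oscillation along the arc.

\begin{lemma}\label{l:fixed}
Let $l\ge0$ and $b\ge\max\{l,4\}$. For $i\le-2b$ let $\chi_i$ be a measurable function with values in $\{0,1\}$ that is constant on each $\{x_1\}\times S$, $S\in\cS_b(x_1)$. Let $\tilde\chi_i$ be the characteristic function of the union of the segments $\{x_1\}\times3S$ for which this constant is $1$. Put
$$Xf:=\sup_{i_0}\Big|\sum_{i_0\le i\le-2b}\chi_iT_{i,l}f\Big| .$$
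Then $\|Xf\|_p\ls(1+l)^2\|f\|_p$ for $1<p<\infty$, and
\begin{equation}\label{X2}
\|Xf\|_2^2\ls\sum_{|l'-l|\le1}\sum_i\|\tilde\chi_iT_{i,l'}f\|_2^2+2^{-2b}\|f\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
Fix $x_1$ and $S\in\cS_b(x_1)$. Write $m=m_S$ and $k=l-m-i$, and let $\chi_i^S$ be the value of $\chi_i$ on $S$. We apply Lemma \ref{l:diag} with $u=U(x_1,\cdot)$ and
$$G_k(v,\lambda):=\chi_i^S\int_{I_i}P_kf(x_1-t,v-\lambda\gamma(t))\dt .$$
Since $2^k\lambda\gamma(t)\ls2^l$, \eqref{peetre} with $q=1$ gives
$$|G_k|+2^{-k-i}|\partial_\lambda G_k|\ls2^l(1+2^k|v-z|)M_1M_2f(x_1,z).$$
As $|S|=2^{m-b}$ and $l\le b$, we may take $\beta_k=C2^{i+b}M_1M_2f(x_1,\cdot)$. Summing over $i\le-2b$, then over $S$, and integrating in $x_1$, we get
\begin{equation}\label{Xp}
\|Xf\|_p^p\ls\int\sum_{S\in\cS_b(x_1)}\int_{3S}\Big(\sum_i\chi_i^S|A_iP_{l-m_S-i}f|^2\Big)^{p/2}dx_2\,dx_1+2^{-bp}\|f\|_p^p .
\end{equation}
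By \eqref{whit}, this implies \eqref{X2}.

It remains to bound the first term of \eqref{Xp}. Divide $I_i$ into $2^l$ intervals $I_{i,\alpha}$ of equal length. Put $F_k:=M_2P_kf$ and
$$N_\alpha F(x):=\sup_i\frac{\theta_i}{|I_{i,\alpha}|}\int_{I_{i,\alpha}}F(x_1-t,x_2)\,dt .$$
Fix $x_1$ and $S$ again. Since $b\ge l$, there are numbers $0\le v_{i,\alpha}\le10\cdot2^{l-k}$ such that $U(x)\gamma(t)=v_{i,\alpha}+O(2^{-k})$ for $x_2\in3S$ and $t\in I_{i,\alpha}$. By \eqref{peetre},
$$|A_iP_kf(x)|\ls2^{-l}\sum_\alpha2^k\int_{|v-x_2+v_{i,\alpha}|\le2^{-k}}N_\alpha F_k(x_1,v)\,dv,\qquad x_2\in3S .$$
Here $v\in5S$, because $i\le-2b$ and $b\ge4$. Apply Lemma \ref{l:shift} in the second variable, with point masses and $R=10\cdot2^l$. By the bounded overlap of the $5S$, the $p$th root of the first term of \eqref{Xp} is
$$\ls(1+l)\max_\alpha\Big\|\Big(\sum_k(N_\alpha F_k)^2\Big)^{1/2}\Big\|_p .$$

To estimate $N_\alpha$, sort the indices $i$ into the classes on which $2^{\nu-1}<h_i\le2^\nu$ and $2^{\nu+e-1}<t_i\le2^{\nu+e}$, where $\nu\in\Z$ and $e\ge0$. On a class $\theta_i\approx2^{-e}$ and $\sum\theta_i\ls1$. Fix $1<q<\min\{p,2\}$. H\"older's inequality gives
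$$N_\alpha F\ls\sum_{e\ge0}2^{-e/q'}\Big(\sup_\nu\sum_{i\text{ in class }(\nu,e)}\frac{\theta_i}{|I_{i,\alpha}|}\int_{I_{i,\alpha}}F(x_1-t,x_2)^q\,dt\Big)^{1/q}.$$
The supremum is dominated by an operator as in Lemma \ref{l:shift}, acting on $F^q$ in the first variable, with scales $2^{\nu-l}$ and $R=2^{l+e+1}$. Use that lemma on $L^{p/q}(\ell^{2/q})$. It shows that $N_\alpha$ has norm $\ls\sum_e2^{-e/q'}(1+l+e)\ls1+l$ on $L^p(\ell^2)$. Finally, $\|(\sum_kF_k^2)^{1/2}\|_p\ls\|f\|_p$.
\end{proof}

Next we discard the frequencies that are not normal to the curve. For $0<\rho\le1$ let $C_n$ be the sector projection with multiplier $\varphi\big((\log|\xi/\eta|-\rho n)/3\rho\big)$, and put
$$a_f(y,n):=M_2C_nf(y),\qquad E_{i,l}f(x):=\int_{I_i}(1-C_{n(x,t)})P_{l-m(x)-i}f(\Gamma_tx)\dt .$$
Then $\|a_f\|_{L^2(\ell^2)}\ls\|f\|_2$ uniformly in $\rho$. For $\rho=1$, the Marcinkiewicz multiplier theorem and the Fefferman--Stein inequality give $\|a_f\|_{L^p(\ell^2)}\ls\|f\|_p$ for $1<p<\infty$. Since $P_k$ and $1-\Pi_k$ are dominated by $M_2$,
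\begin{equation}\label{main}
|T_{i,l}f-E_{i,l}f|(x)+\Big|T_{i,>l}f-\sum_{l'>l}E_{i,l'}f\Big|(x)\ls\int_{I_i}a_f(\Gamma_tx,n(x,t))\dt .
\end{equation}

\begin{lemma}\label{l:err}
For $l\ge0$,
$$\Big\|\Big(\sum_i|E_{i,l}f|^2\Big)^{1/2}+\sup_j\sum_{i\in\cB_j}|E_{i,l}f|\Big\|_2\ls\rho^{-3}2^{-l/3}\|f\|_2 .$$
\end{lemma}

\begin{proof}
Write $k=l-m(x)-i$, and let $Q_i$ have multiplier $\varphi(h_i\xi/c)$. On $I_i$ we have $U(x)\gamma'(t)\approx2^{l-k}/h_i$. Hence, if $c$ is small, $C_{n(x,t)}Q_iP_k=0$, and
$$E_{i,l}f=A_iQ_iP_kf+E_{i,l}(1-Q_i)f .$$

{\bf Consider $A_iQ_iP_kf$.} Let $\kappa_i$ be the kernel of $Q_i$, and put $g_k:=2^k\partial_2^{-1}P_kf$. Then
$$A_iQ_iP_kf(x)=-\int_{\R}\int_{I_i}\frac{\kappa_i(z-t)}{2^kU(x)\,t\gamma'(t)}\ \partial_t\big[g_k(x_1-z,x_2-U(x)\gamma(t))\big]\,dt\,dz .$$
As $\gamma'$ is monotone, the supremum and the variation of the fraction over $t\in I_i$ are both $\ls2^{-l}\theta_ih_i^{-1}(1+|z-t_i|/h_i)^{-2}$. By \eqref{peetre} with $q=3/2$, the expression in brackets is $\ls2^{2l/3}B_k(x_1-z,x_2)$, where $B_k:=(M_2|P_kf|^{3/2})^{2/3}$. Integrating by parts, we get
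$$|A_iQ_iP_kf(x)|\ls2^{-l/3}\int_{I_i}M_1B_k(x_1-t,x_2)\dt .$$
For fixed $x$ the map $i\mapsto k$ is injective. So these terms contribute at most
$$C2^{-l/3}\Big[\Big(\sum_k(M_1M_1B_k)^2\Big)^{1/2}+M_1M_1\Big(\sup_kB_k\Big)\Big],$$
which has $L^2$ norm $\ls2^{-l/3}\|f\|_2$.

{\bf Consider $E_{i,l}(1-Q_i)f$.} Since $\sum_{i\in\cB_j}\theta_i\ls1$, it suffices to show
\begin{equation}\label{hi}
\sum_i\theta_i^{-1}\|E_{i,l}(1-Q_i)f\|_2^2\ls\rho^{-5}(1+l)2^{-l}\|f\|_2^2 .
\end{equation}
Fix $i$ and the value $m$ of $m(x)$. Fix one of the $O(1/\rho)$ possible values $\omega$ of $\lfloor\rho^{-1}\log U(x)\rfloor$. Fix also one of the $O(1/\rho)$ intervals $I\subset I_i$ on which $\lfloor\rho^{-1}\log\gamma'\rfloor$ is constant. Then $n(x,t)=n$ is fixed. The corresponding term is $D_uf(x)$ with $u=U(x)$, where $D_u$ is the composition of $(1-C_n)(1-Q_i)P_k$ with the multiplier
$$\mathfrak m_u(\xi,\eta):=\int_Ie^{-\ii(\xi t+\eta u\gamma(t))}\dt,\qquad\omega\rho\le\log u<(\omega+1)\rho .$$
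On the relevant frequencies, \eqref{slope} shows that $\xi+\eta u\gamma'(t)$ has constant sign on $I$ and modulus $\gs\rho(|\xi|+2^l/h_i)$. It is also monotone. By van der Corput's lemma,
$$|\mathfrak m_u|+2^{-l}|u\partial_u\mathfrak m_u|\ls\frac{\theta_i}{\rho(h_i|\xi|+2^l)} .$$
On an interval of length at most $1$, the supremum of $|F|^2$ is bounded by the mean of $(1+2^l)|F|^2+2^{-l}|F'|^2$. Using this in the variable $\log u$, together with Plancherel's theorem, we obtain
$$\Big\|\sup_u|D_uf|\Big\|_2^2\ls\rho^{-2}\theta_i^2\int_{h_i|\xi|\ge c,\ |\eta|\approx2^k}\frac{2^l\,|\hat f(\xi,\eta)|^2}{(h_i|\xi|+2^l)^2}\,d\xi\,d\eta .$$
Summation over $I$ and $\omega$ costs a factor $\rho^{-3}$. The sum over $m$ is a sum over $k$, and it removes the restriction on $\eta$. Finally, by Lemma \ref{l:curve}(ii),
$$\sum_{i:\ h_i|\xi|\ge c}\frac{\theta_i2^l}{(h_i|\xi|+2^l)^2}\ls\sum_{\nu\ge0}\frac{2^l}{(2^\nu+2^l)^2}\ls(1+l)2^{-l}.$$
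This proves \eqref{hi}.
\end{proof}

\subsection{Completion of the proof}

Take $\rho=1$ and $\cG=\{U>0\}\times(0,1]$, and let $f\ge0$. The part of $\cM f$ coming from $t<0$ is turned into the part coming from $t>0$ by the reflection $x_1\mapsto-x_1$, combined with $x_2\mapsto-x_2$ if $\gamma$ is odd. So it suffices to bound $\sup_j\sum_{i\in\cB_j}A_if$. For $t\in I_i$, \eqref{peetre} gives $|\Pi_{-m(x)-i}f(\Gamma_tx)|\ls M_2f(x_1-t,x_2)$. Hence, by \eqref{main},
\begin{equation}\label{Msplit}
\sup_j\sum_{i\in\cB_j}A_if\ls M_1M_2f+\sup_j\cT_ja_f+\sum_{l\ge1}Z_lf,\qquad Z_lf:=\sup_j\Big|\sum_{i\in\cB_j}E_{i,l}f\Big| .
\end{equation}
By Lemma \ref{l:err}, $\|Z_lf\|_2\ls2^{-l/3}\|f\|_2$. Consider the estimate
\begin{equation}\label{boot}
\Big\|\sup_j\cT_ja\Big\|_p\ls\|a\|_{L^p(\ell^2)} .
\end{equation}
It holds for $p=2$ by Proposition \ref{p:key}(i). Thus $\cM$ is bounded on $L^2$, and hence on $L^p$ for $2\le p\le\infty$.

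Suppose that $\cM$ is bounded on $L^{p_0}$ for some $1<p_0\le2$. Then $(\cT_j)_j$ maps $L^{p_0}(\ell^\infty)$ to $L^{p_0}(\ell^\infty)$, since $\cT_ja\ls\cM(\sup_na(\cdot,n))$. By Proposition \ref{p:key}(i) it maps $L^q(\ell^q)$ to $L^q(\ell^\infty)$ for $1<q\le2$. Interpolation gives \eqref{boot} for $1/p=1/2+(1-q/2)/p_0$, that is, whenever
\begin{equation}\label{range}
\frac12\le\frac1p<\frac12+\frac1{2p_0} .
\end{equation}
By \eqref{main},
$$Z_lf\ls\sup_j\Big|\sum_{i\in\cB_j}T_{i,l}f\Big|+\sup_j\cT_ja_f .$$
Each block is an interval of integers. So Lemma \ref{l:fixed}, with $b=l+4$ and $\chi_i=1$, controls the part $i\le-2b$ of the first term. Each of the other $2b$ operators $T_{i,l}$ is bounded by \eqref{jac}. Therefore $\|Z_lf\|_p\ls l^2\|f\|_p$ in the range \eqref{range}. That range has no smallest $p$, so interpolation with the $L^2$ bound makes these norms summable in $l$ throughout \eqref{range}. By \eqref{Msplit}, $\cM$ is bounded on $L^p$ for all such $p$. Iterating, we reach every $p>1$. This proves Theorem A. \qed

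\section{Proof of Theorem B}\label{s:B}

We now assume (H3) as well. Up to an error $O(\cM f)$, we may truncate the integral at one of the points $t_{i_0-1}$. On $\{|t|\in I_i\}$ we split $f$ into $\Pi_{-m(x)-i}f$ and $(1-\Pi_{-m(x)-i})f$.

\subsection{The low frequency part}

Let $H_1^*f(x):=\sup_{\tau>0}|\mathrm{p.\,v.}\int_{|t|\le\tau}f(x_1-t,x_2)\,dt/t|$, and put $Nf:=M_2H_1^*f+M_1M_2f$. Fix $x_1$ and $S\in\cS_0(x_1)$, and write $m=m_S$. For $k\ge-m$, $\tau\le t_{-m-k}$ and $R_k\in\{P_k,\Pi_k\}$, set
$$L[R_k,\tau](v,\lambda):=\mathrm{p.\,v.}\int_{|t|\le\tau}R_kf(x_1-t,v-\lambda\gamma(t))\dt,\qquad0\le\lambda\le10\cdot2^m .$$
We claim that, for all $v,z\in\R$,
\begin{equation}\label{low}
|L[R_k,\tau](v,\lambda)|+2^m|\partial_\lambda L[R_k,\tau](v,\lambda)|\ls(1+2^k|v-z|)\,Nf(x_1,z).
\end{equation}
For $L[R_k,\tau](v,0)$ this is \eqref{peetre}, because $R_k$ commutes with the integral. For the derivative it follows from \eqref{peetre}, the bound $2^k\lambda|\gamma(t)|\le10$, and
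$$\int_{|t|\le t_i}|\gamma(t)|\,|F(x_1-t)|\,\frac{dt}{|t|}\ls2^iMF(x_1).$$
Integration in $\lambda$ gives the rest of \eqref{low}.

For $x_2\in S$ and $k_0:=-m-i_0$, the low frequency part $\sum_{i\ge i_0}\int_{|t|\in I_i}\Pi_{-m-i}f(\Gamma_tx)\,dt/t$ equals
$$L[\Pi_{-m},1]+\sum_{-m<k\le k_0}L[P_k,t_{-m-k}]-L[\Pi_{k_0},t_{i_0-1}],$$
evaluated at $(x_2,U(x))$. The first and last terms are $O(Nf(x))$ by \eqref{low}. To the sum we apply Lemma \ref{l:diag}, with $\beta_k=C2^{-k-m}Nf(x_1,\cdot)$. By \eqref{low} for $\tilde P_kf$, we have $|g_k|\ls N\tilde P_kf$ on $3S$. Summing over $S$ and integrating in $x_1$, we see that the supremum over $i_0$ of the low frequency part has $L^p$ norm
$$\ls\|Nf\|_p+\Big\|\Big(\sum_k(N\tilde P_kf)^2\Big)^{1/2}\Big\|_p\ls\|f\|_p .$$
The last step uses the $\ell^2$-valued inequalities for $M$ and for the maximal Hilbert transform.

\subsection{The windows of resonance}

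Let $s\ge1$ and $\rho=2^{-s}$. If $x_2\in S\in\cS_s(x_1)$ and $c_S$ is the center of $S$, give $x$ the {\it label}
$$\omega(x):=\big(m_S,\lfloor\rho^{-1}\log U(x_1,c_S)\rfloor\big).$$
For a dyadic interval $Q\ni x_1$, let $D_Q(x)$ be the proportion of $z\in Q$ such that $(z,x_2)$ has the label $\omega(x)$. Define
$$r_s(x):=\inf\{|Q|:Q\ni x_1,\ D_Q(x)\le\rho^{1/2}\}\in[0,\infty],$$
$$\cV_s(x):=\{i:\rho h_i\le r_s(x)\le h_i\}\cup\{i:i>-24(s+1)\}.$$
Put also $\cV_0(x):=\{i:i>-24\}$. The set of points with a given label $(m,\alpha)$ is a union of vertical dyadic intervals of length $2^{m-s}$. Hence $\cV_s$ is constant on each $\{x_1\}\times S$, $S\in\cS_s(x_1)$. By Lemma \ref{l:curve}(ii),
\begin{equation}\label{few}
\cV_s(x)\text{ meets }O(1+s)\text{ blocks.}
\end{equation}
For $s\ge1$, let $\cG^s$ be the set of pairs $(x,t)$, $t\in I_i$, such that $x_2\in3S$ and $i\notin\cV_s(x_1,c_S)$ for some $S\in\cS_s(x_1)$.

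\begin{lemma}\label{l:window}
For $\rho=2^{-s}$ and $\cG=\cG^s$, we have $w_j\ls\rho^{1/2}$.
\end{lemma}

\begin{proof}
Fix $y$, $n$ and $i$. Let $Z$ be the set of $t\in I_i$ for which $x:=\Gamma_t^{-1}y$ satisfies $(x,t)\in\cG^s$ and $n(x,t)=n$. It suffices to show that $|Z|\ls\rho^{1/2}h_i$.

For $t\in Z$, let $S$ be an interval as in the definition of $\cG^s$, and let $(m,\alpha)$ be the label of $x^*:=(y_1+t,c_S)$. By \eqref{slope} and \eqref{whit},
$$|\rho\alpha+\log\gamma'(t)-\rho n|\le4\rho .$$
So, as $t$ ranges over $Z$, there are $O(1)$ possible values of $m$ and $O(1/\rho)$ possible labels. By (H3), each label confines $t$ to an interval of length $O(\rho h_i)$. Also $|x_2-y_2|\le10\cdot2^{m+i}\le|S|$, since $i\le-24(s+1)$, and therefore $y_2\in5S$. Thus only $O(1)$ intervals $S$ occur, and we may restrict attention to one of them. All the points $x^*$ then lie on one horizontal line. As $i\notin\cV_s(x^*)$, there are two cases.

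{\it Case 1: $r_s(x^*)>h_i$.} Cover $y_1+I_i$ by three dyadic intervals $Q$ with $h_i/2<|Q|\le h_i$. The label of $x^*$ occupies a proportion greater than $\rho^{1/2}$ of one of them. There are at most $3\rho^{-1/2}$ such labels. So these $t$ form a set of measure $O(\rho^{-1/2}\cdot\rho h_i)$.

{\it Case 2: $r_s(x^*)<\rho h_i$.} Fix the label. Then $y_1+t$ lies in a dyadic interval $Q$ with $|Q|<\rho h_i$, of which this label occupies a proportion at most $\rho^{1/2}$. The maximal intervals so obtained are disjoint, and they lie in an interval of length $O(\rho h_i)$. So each label contributes measure $O(\rho^{3/2}h_i)$, and there are $O(1/\rho)$ labels.
\end{proof}

Combining Lemma \ref{l:window} with Proposition \ref{p:key}(ii), we obtain
\begin{equation}\label{gain}
\sum_j\|\cT_ja_f\|_2^2\ls2^{-s/10}\|f\|_2^2\qquad\text{for }\rho=2^{-s},\ \cG=\cG^s .
\end{equation}

\subsection{The high frequency part}

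No cancellation between $t>0$ and $t<0$ is needed here. By reflection, it suffices to bound $\sup_{i_0}|\sum_{i\ge i_0}T_{i,>0}f|$.

Put $\cW_s:=\cV_0\cup\dots\cup\cV_s$ and $\cW_{-1}:=\emptyset$. For $l\ge1$ define $s(l)\ge0$ by $12s(l)<l\le12(s(l)+1)$. Given $x$ and $i$, there is a first $s$ with $i\in\cW_s(x)$, and we cut the sum $T_{i,>0}=\sum_{l\ge1}T_{i,l}$ at $l=12s$. This gives
$$\sup_{i_0}\Big|\sum_{i\ge i_0}T_{i,>0}f\Big|\le\sum_{l\ge1}X_lf+\sum_{s\ge0}Y_sf,$$
where
$$X_lf(x):=\sup_{i_0}\Big|\sum_{i\ge i_0,\ i\notin\cW_{s(l)}(x)}T_{i,l}f(x)\Big|,\qquad Y_sf(x):=\sum_{i\in\cW_s(x)\setminus\cW_{s-1}(x)}|T_{i,>12s}f(x)| .$$
These operators are sublinear, since the windows do not depend on $f$.

{\bf Consider $X_l$.} Let $s=s(l)$. Lemma \ref{l:fixed} applies with $b=12(s+1)$ and $\chi_i=\one[i\notin\cW_s]$. It gives $\|X_lf\|_p\ls l^2\|f\|_p$ for $1<p<\infty$. Now let $s\ge1$ and $\rho=2^{-s}$. If $\tilde\chi_i(x)=1$, then $(x,t)\in\cG^s$ for all $t\in I_i$. Hence \eqref{main}, \eqref{gain} and Lemma \ref{l:err} give, for $l'\ge12s$,
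$$\sum_i\|\tilde\chi_iT_{i,l'}f\|_2^2\ls\sum_j\|\cT_ja_f\|_2^2+\sum_i\|E_{i,l'}f\|_2^2\ls\big(2^{-s/10}+2^{6s-2l'/3}\big)\|f\|_2^2 .$$
By \eqref{X2}, $\|X_lf\|_2\ls2^{-s/20}\|f\|_2$.

{\bf Consider $Y_s$.} By \eqref{few}, $Y_sf\ls(1+s)\cM(M_2f)$. So Theorem A gives $\|Y_sf\|_p\ls(1+s)\|f\|_p$ for $1<p<\infty$. Now let $s\ge2$, and take $\rho=2^{1-s}$ and $\cG=\cG^{s-1}$. If $i\notin\cW_{s-1}(x)$, then $(x,t)\in\cG$ for all $t\in I_i$. By \eqref{few} and \eqref{main},
$$Y_sf\ls s\sup_j\cT_ja_f+s\sum_{l>12s}\sup_j\sum_{i\in\cB_j}|E_{i,l}f| .$$
Thus $\|Y_sf\|_2\ls s2^{-s/20}\|f\|_2$, by \eqref{gain} and Lemma \ref{l:err}.

By interpolation, the $L^p$ operator norms of $X_l$ and $Y_s$ decay exponentially for every $1<p<\infty$. Summing them proves the inequality of Theorem B. The principal value exists everywhere for Schwartz functions, because $\gamma(t)\le t^{1/C_0}$. It therefore exists almost everywhere for $f\in L^p$. \qed

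\section{Proof of Theorem C}\label{s:C}

In both examples $U$ is built from pieces indexed by $N=1,2,\dots$. The $N$th piece is smooth, is supported in $|x_1-10N|\le2$, and has derivative at most $1$ in modulus. When discussing it we move the origin to $(10N,0)$.

\subsection{Proof of (i) of Theorem C}

For each $K>1$ there is $t\le1/K$ with $h_0(Kt)<2h_0(t)$, for otherwise $h_0$ would satisfy (H1). Hence there are disjoint intervals $[a_N/2,2^{N+3}a_N]\subset(0,1]$, tending to $0$, on each of which $h_0$ varies by a factor of at most $2$. Patch $h_0$ to a constant on $R_N:=[a_N,2^{N+2}a_N]$ by a smooth cutoff, and multiply by a small number. We obtain a smooth function $h_1\approx h_0$ with $|h_1'|\le1/2$ that is constant on each $R_N$. The curve $\gamma_0(t):=\exp(-\int_t^1ds/h_1(s))$ satisfies
$$\gamma_0/\gamma_0'=h_1,\qquad\gamma_0\gamma_0''/(\gamma_0')^2=1-h_1'\in[1/2,3/2].$$

Choose a smooth function $\beta_N$, supported in $R_N$, that equals $j$ on $\Delta_j:=[2^ja_N,\frac32 2^ja_N]$ for $1\le j\le N$. Set
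$$\gamma:=\gamma_0+\sum_N\epsilon_N\beta_N ,$$
with $\epsilon_N>0$ so small that $\gamma_0$, $\gamma_0'$ and $\gamma_0''$ each change by at most one percent. Then $\gamma$ has the stated properties.

Fix $N$ with $\ell:=2^{N+2}a_N\le\varepsilon_0$, and write $\epsilon=\epsilon_N$. On $R_N$ we have $\gamma_0(t)=\kappa e^{t/\mu}$ for some $\kappa,\mu>0$. Let $U(x_1)=\lambda e^{-x_1/\mu}$ for $|x_1|\le\ell$, with $\lambda>0$ small enough for the required extension to exist. Put $\Phi(y):=y_2+\lambda\kappa e^{-y_1/\mu}$. For small $\delta>0$, let $0\le f\le1$ be smooth, equal to $1$ on $\{|y_1|\le2\ell,\ |\Phi|\le\delta\}$, and supported in $\{|y_1|\le3\ell,\ |\Phi|\le2\delta\}$. Then $\|f\|_p^p\le24\ell\delta$.

For $|x_1|\le\ell$ and $t\in\Delta_j$ the exponentials cancel:
$$\Phi(x_1-t,x_2-U(x_1)\gamma(t))=x_2-j\epsilon U(x_1).$$
The sets $F_j:=\{|x_1|\le\ell,\ |x_2-j\epsilon U(x_1)|\le\delta\}$, $1\le j\le N$, have measure $4\ell\delta$ each, and they are disjoint for small $\delta$. On $F_j$ the integrand equals $1$ for $t\in\Delta_j$. Thus $M^{\varepsilon_0}_{U,\gamma}f\ge1/6$ on $F_j$, and the part $t>0$ of the Hilbert transform is at least $\log(3/2)$ there.

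For $t=-\tau<0$, the value of $\Phi$ on the curve is
$$x_2+U(x_1)\big(\kappa e^{-\tau/\mu}-\gamma(-\tau)\big).$$
If $\gamma$ is odd, this exceeds $2\delta$ for $x\in F_j$ and small $\delta$. If $\gamma$ is even, it is bounded below by a positive constant for $\tau$ near $0$, and it decreases on $[0,\varepsilon_0]$ at a rate bounded away from $0$. Both bounds are uniform in $\delta$ and $x\in F_j$. In either case the part $t<0$ tends to $0$ uniformly as $\delta\to0$. So $H^{\varepsilon_0}_{U,\gamma}f\ge1/3$ on $\bigcup_jF_j$ for small $\delta$. Both operators therefore have norm $\gs N^{1/p}$, and $N$ is arbitrarily large. \qed

\subsection{Proof of (ii) of Theorem C}

Choose $\beta>0$ such that every finite word occurs infinitely often in the binary expansion of $\beta/2\pi$. Let
$$\gamma(t):=\sup_{j\in\Z}\,(2^{-j}|t|-\beta4^{-j}).$$
This is a polygon circumscribed about a parabola. It has slope $2^{-j}$ on $[\frac32\beta2^{-j},3\beta2^{-j}]$, so $\gamma'(t)\approx t$ and $\gamma(t)\approx t^2$.

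Let $n,m$ be integers such that $d:=2n-m$ is large and $j:=m-n$ satisfies $3\beta2^{-j}\le\varepsilon_0$. We claim that
\begin{equation}\label{mult}
\mathrm{p.\,v.}\int_{-\varepsilon_0}^{\varepsilon_0}e^{\ii(2^nt-2^m\gamma(t))}\dt=\ii\pi+e^{\ii\beta2^d}\log2+O(2^{-d/3}).
\end{equation}
On $|t|\le2^{d/3-n}$, deleting $2^m\gamma(t)$ from the phase costs $O(2^{-d/3})$, and what remains is $\ii\pi+O(2^{-d/3})$. On the side of slope $2^{-j}$ with $t>0$, the phase is the constant $\beta2^d$, which gives the second term. On each of the three remaining intervals, the derivative of the phase is monotone, of constant sign, and of modulus at least $2^{n-1}$. These intervals contribute $O(2^{-d/3})$, and \eqref{mult} follows.

Fix $N$. By the choice of $\beta$, there is a finite set $\mathcal D$ of integers, as large as we please, with the following property: any $N$ angles can be approximated modulo $2\pi$, each to within $2\pi/64$, by the numbers $\beta2^{d+6r}$, $1\le r\le N$, for a single $d\in\mathcal D$. Take $n\ge\max\mathcal D+4N$ and put
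$$g(x_1):=\sum_{r=1}^Ne^{-\ii2^{n+3r}x_1}.$$
There is a step function $d:[0,1]\to\mathcal D$ such that
$$\mathrm{Re}\big(e^{\ii\beta2^{d(x_1)+6r}}e^{-\ii2^{n+3r}x_1}\big)\ge\tfrac12,\qquad1\le r\le N .$$
Let $u$ be smooth, supported in $[0,1]$, and equal to $2^{2n-d(x_1)}$ on a set $F$ of measure at least $1/2$. Put $U:=u/\eta$, where $\eta$ is so large that $\gamma(1)|U|+|U'|\le1$. Let
$$f(x):=g(x_1)e^{\ii\eta x_2}\phi(x),$$
with $\phi$ a fixed smooth cutoff equal to $1$ on $[-2,2]^2$. Since $g$ is lacunary, $\|f\|_p\ls N^{1/2}$.

For $x\in F\times[-1,1]$, apply \eqref{mult} to the $r$th term of $g$, with $n+3r$ in place of $n$ and with $m=2n-d(x_1)$. The corresponding $j=n-d(x_1)-3r$ is at least $N$, so this is permitted for large $N$. If $\min\mathcal D$ is large, we obtain
$$|H^{\varepsilon_0}_{U,\gamma}f(x)|\ge N/3-\pi|g(x_1)|-1 .$$
Hence $\|H^{\varepsilon_0}_{U,\gamma}f\|_p\gs N$ for large $N$, and the operator is unbounded. \qed

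\end{document}
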